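# Maximum leakage from a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boreale and Pampaloni proved that, for every concave continuous uncertainty measure, the most an adaptive adversary can learn about a secret is its indistinguishability class, and that a non-adaptive adversary learns as much. Their proof uses the method of types. We give a short proof with no probabilistic estimate or limit theorem. Among the priors for which the theorem would fail by the largest amount, choose one of largest Euclidean norm. No observation can change this prior, so it is supported on one class, where the theorem is trivial. The same notation proves their expansion theorem and Bellman equation in a few lines.

## 1. The theorem

We use the model of [1]. There are finite nonempty sets $\mathcal X$ of secrets, $\mathcal Y$ of observations and $Act$ of actions. The secret $X$ has a prior $p$ in the simplex $\mathcal P$ of distributions on $\mathcal X$. Given $X=x$, action $a$ returns $y$ with probability $p_a(y|x)$, independently of earlier answers.

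A *strategy* is a partial map $\sigma:\mathcal Y^*\to Act$ with nonempty prefix-closed domain. It chooses the next action from the past answers and stops when it is undefined. It is *finite* if its domain is finite, and its *length* is then the largest number of queries along a branch. A *non-adaptive* strategy is a fixed list of actions.

Fix a concave continuous function $U:\mathcal P\to\mathbb R$. For a finitely valued random variable $Z$, put

$$I(X;Z)=U(p)-\sum_{z:\Pr(Z=z)>0}\Pr(Z=z)\,U\big(\Pr(X=\cdot\mid Z=z)\big).$$

The *leakage* of a finite strategy is $I_\sigma(p)=I(X;Y_\sigma)$, where $Y_\sigma$ is its transcript of answers. The leakage of an infinite strategy is the limit of the leakages of its truncations.

Write $x\equiv x'$ if, for every finite strategy, the transcript has the same law given $X=x$ as given $X=x'$. Let $[X]$ be the class of $X$.

**Theorem 1** ([1, Theorems 5.3 and 5.5]). *Every strategy satisfies $I_\sigma(p)\le I(X;[X])$. The non-adaptive strategy that cycles through all the actions forever attains equality. Hence*

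$$\sup_\sigma I_\sigma(p)=I(X;[X]).$$

As in [1], the prior and the probabilities $p_a(y|x)$ may have zeros, and $U$ need not be smooth, nonnegative or strictly concave.

## 2. Previous proofs and what is new

The only published proof I know of Theorem 1 in this generality is that of [1]. The upper bound is an application of Jensen's inequality. Attainment occupies Appendix B of [1]. It uses three lemmas on types and Kullback–Leibler balls, which rest on a large-deviation bound and Pinsker's inequality. These are followed by an estimate of averaged posteriors and a subsequence argument.

For a single repeated action there are sharper results for particular measures. Rényi [2] and Vajda [3] proved exponential convergence for Shannon information. Wu, Wagner, Issa and Suh [4] found the exact exponent for Sibson and Arimoto information, using types. Taylor, Vippathalla and Coon [5] extended this to an axiomatically defined family of measures.

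Classical arguments for Bayesian consistency can also be adapted to prove attainment, more briefly than in [1].

- Doob's argument [6, 7] uses the strong law of large numbers and martingale convergence.
- The Hellinger argument is the most elementary one I know. It bounds the expected posterior mass outside the true class by pairwise affinities of the transcript laws. It then shows that these affinities multiply over rounds and are smaller than one.

Like the proof in [1], both first show that the posterior concentrates on the true class. They then identify its limit within that class and transfer the convergence to the expected value of $U$.

**What is new** is a proof of Theorem 1 without the concentration step. It uses no empirical frequencies, likelihood ratios, divergences, affinities or tail bounds, and no convergence of random variables. It needs only finite sums, Jensen's inequality and compactness of the simplex. It also gives convergence uniformly in the prior, although, unlike the quantitative arguments, it gives no rate. No result of [1] is used.

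The ingredients are classical. The link between concavity and experiments is in DeGroot [8]. Choosing an extreme point among the maximizers is the idea of Bauer's maximum principle [9]. The idea that learning can stop only where no experiment is informative appears, with martingale proofs, in sequential design, for example in [10].

## 3. The proof

### Notation

We multiply vectors in $[0,\infty)^{\mathcal X}$ coordinatewise and write $|v|=\sum_x v(x)$. Extend each function $f:\mathcal P\to\mathbb R$ homogeneously:

$$f(v)=|v|\,f(v/|v|),\qquad f(0)=0.$$

If $f$ is continuous, so is its extension; at $0$ this holds because $f$ is bounded.

An *experiment* is a finite family $E=(m_t)$ of nonnegative vectors summing to $(1,\dots,1)$. Here $m_t(x)$ is the probability of outcome $t$ given secret $x$. It acts on functions by

$$Ef(v)=\sum_t f(v\,m_t).$$

Under a prior $q$, outcome $t$ has probability $w_t=|qm_t|$ and, if $w_t>0$, posterior $q_t=qm_t/w_t$. Omitting the terms with $w_t=0$, we have

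$$q=\sum_t w_t\,q_t,\qquad Ef(q)=\sum_t w_t\,f(q_t). \tag{1}$$

The operator $E$ is linear and preserves order and continuity. By (1) and Jensen's inequality,

$$EU\le U. \tag{2}$$

Composing the operators of $(m_t)$ and $(m'_s)$ gives the operator of the experiment $(m_tm'_s)_{t,s}$. In particular, these operators commute.

We use the following experiments.

- $E_a=(p_a(y|\cdot))_{y\in\mathcal Y}$ plays action $a$.
- $R=\prod_{a\in Act}E_a$ plays one *round*, that is, every action once. So $R^n$ plays $n$ rounds.
- $E_\sigma$ plays the finite strategy $\sigma$. A transcript $t=y_1\cdots y_j$ has $m_t=\prod_i p_{a_i}(y_i|\cdot)$, where $a_i=\sigma(y_1\cdots y_{i-1})$.
- $C=(\mathbf 1_c)_{c\in\mathcal X/\equiv}$ reveals the class of the secret.

By (1),

$$I_\sigma(p)=U(p)-E_\sigma U(p),\qquad I(X;[X])=U(p)-CU(p).$$

### The upper bound

Let $\sigma$ be finite. By the definition of $\equiv$, each vector $m_t$ of $E_\sigma$ has a constant value $m_t(c)$ on each class $c$. By homogeneity,

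$$E_\sigma CU(v)=\sum_{c,t}U(v\,m_t\mathbf 1_c)=\sum_{c,t}m_t(c)\,U(v\mathbf 1_c)=CU(v). \tag{3}$$

Since $U\ge CU$ by (2), we get $E_\sigma U\ge E_\sigma CU=CU$. This says that $I_\sigma(p)\le I(X;[X])$.

A further query replaces a term $U(pm_t)$ by $E_aU(pm_t)$, which is no larger by (2). So the leakages of the truncations of an infinite strategy are nondecreasing. Their limit exists and obeys the same bound.

### Attainment

After $n$ rounds, the leakage falls short of $I(X;[X])$ by

$$f_n=R^nU-CU,$$

regarded as a function of the prior. Each $f_n$ is continuous on $\mathcal P$. By (2) and the upper bound, $f_0\ge f_1\ge\dots\ge0$. By (3), $f_{n+1}=Rf_n$. As $R$ is a finite sum, the pointwise limit $g=\lim_n f_n$ satisfies

$$g=Rg. \tag{4}$$

Let $M=\lim_n\max_{\mathcal P}f_n$, so that $0\le g\le M$ on $\mathcal P$. We show that $M=0$. The set

$$K=\{q\in\mathcal P: g(q)=M\}=\bigcap_n\{q\in\mathcal P: f_n(q)\ge M\}$$

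is a nested intersection of nonempty compact sets, so it is nonempty and compact. **Choose $q\in K$ of largest Euclidean norm.**

Play one round $R=(m_t)$ from the prior $q$. By (1) and (4), $M=\sum_t w_t\,g(q_t)$. Since $g\le M$, every posterior $q_t$ lies in $K$, and so $\|q_t\|\le\|q\|$. The posteriors average to $q$, so

$$\sum_t w_t\|q_t-q\|^2=\sum_t w_t\|q_t\|^2-\|q\|^2\le0.$$

Thus every posterior equals $q$. In other words, $m_t(x)=w_t$ for all $x$ in the support of $q$. This also holds when $w_t=0$.

Each $p_a(y|\cdot)$ is the sum of the $m_t$ over the outcomes of the round in which $a$ returns $y$. It is therefore constant on the support of $q$, and so is every product of such vectors. Hence the support of $q$ lies in one class. Then $CU(q)=U(q)$, and

$$M=g(q)\le f_0(q)=0.$$

So $f_n\to0$ uniformly on $\mathcal P$, and the cyclic strategy leaks exactly $I(X;[X])$. ∎

## 4. The finite-horizon results

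The other two results highlighted in [1] follow from the same notation. Allow the empty strategy, which has length $0$ and acts as the identity. If a finite strategy $\sigma$ begins with $a$ and continues with $\sigma_y$ after answer $y$, grouping transcripts by their first letter gives

$$E_\sigma U(v)=\sum_y (E_{\sigma_y}U)\big(v\,p_a(y|\cdot)\big). \tag{5}$$

**Theorem 2** ([1, Theorem 4.5 and Proposition 4.6]). *For every finite strategy $\sigma$ of length $l$, there is a non-adaptive strategy of length $l\,|\mathrm{range}(\sigma)|$ that leaks at least as much under every prior. If all $p_a(y|x)$ are $0$ or $1$, length $|\mathrm{range}(\sigma)|$ suffices.*

*Proof.* For $A\subseteq Act$ let $R_A=\prod_{a\in A}E_a$. We show by induction on $l$ that $E_\sigma U\ge R_A^lU$ whenever $\sigma$ has length at most $l$ and uses only actions in $A$.

For the empty strategy this is (2). Otherwise let $a$ be the first action. Applying (5) with the induction hypothesis, then (2), then commutativity, gives

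$$E_\sigma U\ \ge\ E_aR_A^{l-1}U\ \ge\ E_aR_A^{l-1}R_{A\setminus\{a\}}U\ =\ R_A^lU.$$

Now take $A=\mathrm{range}(\sigma)$. In the deterministic case the vectors of $E_a$ are indicators of disjoint sets. Hence $E_a^2=E_a$, and $R_A^l=R_A$ for $l\ge1$. ∎

**The Bellman equation** ([1, Corollary 6.2]). Let $V_l$ be the pointwise minimum of $E_\sigma U$ over the strategies of length at most $l$. Since further queries never reduce leakage, $J_l=U-V_l$ is the optimal leakage for length $l$. In (5), each continuation can be chosen separately, so $V_l=\min_aE_aV_{l-1}$. Equivalently,

$$J_l=\max_a\big\{(U-E_aU)+E_aJ_{l-1}\big\}.$$

The two terms are the leakage of the first query and the expected optimal leakage from the resulting posterior.

## 5. Two remarks

**The cyclic order does not matter.** Suppose a non-adaptive strategy plays every action infinitely often. For each $n$, commutativity lets us write every sufficiently long prefix as $R^nF$ for some experiment $F$. Since $CU\le R^nFU\le R^nU$, this strategy also attains $I(X;[X])$, uniformly in the prior.

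**Continuity cannot be dropped.** We used it only to see that the maxima of the $f_n$ are attained and that $K$ is nonempty and compact. Take a uniform secret bit and one action that reports it incorrectly with probability $1/3$. Let $U$ be $0$ at the two point masses and $1$ elsewhere. This function is concave. No finite transcript gives certainty, so every strategy leaks $0$, whereas $I(X;[X])=1$.

## References

1. M. Boreale and F. Pampaloni, Quantitative information flow under generic leakage functions and adaptive adversaries, *Logical Methods in Computer Science* 11(4:5) (2015), 1–31. arXiv:1507.05766.
2. A. Rényi, On the amount of information concerning an unknown parameter in a sequence of observations, *Publ. Math. Inst. Hungar. Acad. Sci.* 9 (1964), 617–625.
3. I. Vajda, Rate of convergence of the information in a sample concerning a parameter, *Czechoslovak Math. J.* 17 (1967), 225–231.
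4. B. Wu, A. B. Wagner, I. Issa and G. E. Suh, Strong asymptotic composition theorems for mutual information measures. arXiv:2005.06033.
5. S. Taylor, P. K. Vippathalla and J. P. Coon, The asymptotic behaviour of information leakage metrics. arXiv:2409.13003.
6. J. L. Doob, Application of the theory of martingales, in *Le Calcul des Probabilités et ses Applications*, CNRS, Paris, 1949, 23–27.
7. J. W. Miller, A detailed treatment of Doob's theorem. arXiv:1801.03122.
8. M. H. DeGroot, Uncertainty, information, and sequential experiments, *Ann. Math. Statist.* 33 (1962), 404–419.
9. H. Bauer, Minimalstellen von Funktionen und Extremalpunkte, *Arch. Math.* 9 (1958), 389–393.
10. J. Bect, F. Bachoc and D. Ginsbourger, A supermartingale approach to Gaussian process based sequential design of experiments. arXiv:1608.01118.
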